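\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{Polynomial bounds for excluding a forest\\ and a blown-up four-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $P_4^t$ be the graph obtained from the four-vertex path by replacing each vertex with a stable set of size $t$.
We prove that for every forest $T$ and every $t$, graphs with no induced $T$ and no induced $P_4^t$ have chromatic number
at most a polynomial in their clique number. This contains two polynomial bounds of Scott, Seymour and Spirkl: for excluding a tree
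and a complete bipartite graph, and for excluding a double star. It also answers a question of Nguyen, Scott and Seymour about
path-induced trees, for all rooted trees of height at most three.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ denote the chromatic number and clique number of $G$. For $X\subseteq V(G)$ we
abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.
Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} proposed:

\begin{thm}\label{GS}
{\bf Conjecture: }For every forest $T$ there is a function $g$ such that $\chi(G)\le g(\omega(G))$ for every $T$-free graph $G$.
\end{thm}

For a general forest and fixed clique number, the best bound in the literature is polylogarithmic in $|V(G)|$, by Bierbaumer and Buci\'c~\cite{BB}.
We are concerned with when $g$ can be a polynomial. This is so for the five-vertex path, by Nguyen~\cite{P5}, and for the seven-vertex path, by Huang and
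Zhou~\cite{P7}; and for longer paths there is a quasi-polynomial bound~\cite{quasi}. For trees with branching, Scott, Seymour and Spirkl proved
the following two theorems, in \cite{poly3} and \cite{poly1} respectively. (A {\em double star} is a tree with no five-vertex path.)

\begin{thm}\label{doublestar}
For every double star $T$ there is a polynomial $g$ such that $\chi(G)\le g(\omega(G))$ for every $T$-free graph $G$.
\end{thm}

\begin{thm}\label{biclique}
For every tree $T$ there is a polynomial $\varphi$ such that, for all $n\ge 1$, every $T$-free graph with no $K_{n,n}$ subgraph has average degree
at most $\varphi(n)$, and so has chromatic number at most $\varphi(n)+1$.
\end{thm}

By Ramsey's theorem, \ref{biclique} gives a polynomial bound in \ref{GS} for every forest, provided that we also exclude a fixed induced $K_{t,t}$.
(Nguyen and Oum~\cite{NO} have sharper bounds in this case.) But that hypothesis makes graphs of bounded clique number sparse, and so
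sets aside the dense graphs that make \ref{GS} difficult.

We will show that a much weaker hypothesis is enough. Let $P_4^t$ be the graph whose vertex set is the union of four disjoint stable sets
$B_1\LL B_4$ of size $t$, where $B_i$ is complete to $B_{i+1}$ for $i=1,2,3$, and there are no other edges.

\begin{thm}\label{mainthm}
For every forest $T$ and every integer $t\ge 1$, there is a polynomial $g$ such that $\chi(G)\le g(\omega(G))$ for every graph $G$ that is
both $T$-free and $P_4^t$-free.
\end{thm}

Since $P_4^t$ has an induced $K_{t,t}$, this contains the consequence of \ref{biclique} just mentioned. It also contains \ref{doublestar},
because every double star is an induced subgraph of $P_4^t$ for some $t$. (Our proof uses \ref{biclique} but not \ref{doublestar}.)
Some forest must be excluded, since graphs of girth at least five are $P_4^2$-free.

Our starting point was a question of Nguyen, Scott and Seymour~\cite{note}. Let $(T,r)$ be a rooted tree. A subgraph of $G$ isomorphic to $T$ is a
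{\em path-induced copy} of $(T,r)$ if each of its paths that starts at the root is induced in $G$. They proved that graphs with no such copy have
chromatic number bounded by a function of their clique number, and asked whether the function can be a polynomial. The {\em height} of $(T,r)$ is the
largest distance from $r$ to a vertex of $T$. If the height is at most three and $t=|V(T)|$, then $P_4^t$ contains a path-induced copy of $(T,r)$:
put the vertices at distance $i$ from $r$ into $B_{i+1}$. An induced copy is also path-induced, and so \ref{mainthm} implies:

\begin{thm}\label{height3}
For every rooted tree $(T,r)$ of height at most three, there is a polynomial $g$ such that $\chi(G)\le g(\omega(G))$ for every graph $G$ with
no path-induced copy of $(T,r)$.
\end{thm}

These results fall short of the two main problems: we prove neither \ref{GS} itself, nor a polynomial bound for path-induced trees of greater height.

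Here is the idea of the proof. By \ref{biclique}, it suffices to partition $V(G)$ into polynomially many sets, none containing a large complete
bipartite subgraph. In section 3 we show that every such subgraph lies almost entirely within one of a family of sets called ``zones''. Two zones in the family share
few vertices, and each zone splits into two sets whose clique numbers, after a few deletions, sum to at most $\omega(G)$. In section 4 we use $T$ to
control the vertices that lie in several zones, and in section 5 we finish by induction on clique number.

Some of the ingredients are borrowed. Sorting vertices by how they attach to a complete multipartite ``template'' goes back to Gy\'arf\'as,
Szemer\'edi and Tuza~\cite{gst} and Kierstead and Penrice~\cite{KP}, and templates with as many parts as possible are used in~\cite{poly3}.
The splitting of a zone is an approximate form of Seinsche's theorem~\cite{seinsche} on $P_4$-free graphs. Growing a tree by moving from one dense piece to another
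also occurs in~\cite{BB}.

\section{Counting paths}

We need two standard theorems. The first holds because $P_4$-free graphs are perfect~\cite{seinsche}, and the Erd\H{o}s-Hajnal property is preserved
under substitution~\cite{aps}.

\begin{thm}\label{stable}
For every $t\ge 1$ there is an integer $c\ge 1$ such that, if $G$ is $P_4^t$-free and $n>\omega(G)$ is an integer, then every set of at least $n^c$ vertices
of $G$ includes a stable set of size $n$.
\end{thm}

The second is due to Erd\H{o}s~\cite{erdos}.

\begin{thm}\label{box}
For every $t\ge 1$ there exists $c'\ge 1$ with the following property. Let $0<\gamma\le 1/2$, and let $A_1\LL A_4$ be sets of size $n\ge \gamma^{-c'}$. Then every subset of
$A_1\times\cdots\times A_4$ of size at least $\gamma n^4$ includes a product $B_1\times\cdots\times B_4$ with $|B_1|=\cdots=|B_4|=t$.
\end{thm}

From now on $t$ is fixed, and $c$ is as in \ref{stable}. We count a vertex as one of its own non-neighbours. A {\em link} is a quadruple
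$(v_1,v_2,v_3,v_4)$ of vertices such that $v_1v_2,v_2v_3,v_3v_4$ are edges and $v_1v_3,v_2v_4,v_1v_4$ are not. The four terms of a link are necessarily distinct.

\begin{thm}\label{count}
For every integer $w\ge 2$ and every $\gamma\in(0,1/2]$ there is an integer $\ell>w$, at most a polynomial in $w/\gamma$, with the following property. Let $G$ be $P_4^t$-free
with $\omega(G)\le w$, and let $A_1\LL A_4\subseteq V(G)$, not necessarily disjoint, each of size at least $\ell$. Then the proportion of members of
$A_1\times\cdots\times A_4$ that are links is less than $\gamma$.
\end{thm}
\Proof
Let $n=\lceil(2/\gamma)^{c'}\rceil+w$ and $\ell=\lceil 8n^c/\gamma\rceil$, and suppose that the proportion is at least $\gamma$. By \ref{stable}, each $A_i$ can be partitioned into stable sets of
size $n$ and a remainder of size less than $n^c\le \gamma|A_i|/8$. The proportion of quadruples with a term in the corresponding remainder is at most $\gamma/2$. Hence
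some product of four of the stable sets contains at least $\gamma n^4/2$ links. By \ref{box}, there are stable sets $B_1\LL B_4$ of size $t$
such that every member of $B_1\times\cdots\times B_4$ is a link. These sets are disjoint and induce $P_4^t$, a contradiction. This proves \ref{count}.~\bbox

\section{Zones}

In this section, $w\ge 2$ is an integer, $G$ is a $P_4^t$-free graph with $\omega(G)\le w$, and $W\subseteq V(G)$. Let $1/\varepsilon$ be an integer that is at least $100w$. Let
$\gamma=\varepsilon^{10}$, let $\ell$ be as in \ref{count}, and define
$$s=4\ell,\qquad f=s^c+2w^3\ell,\qquad F=4f/\varepsilon.$$
A set is {\em large} if it has size at least $\ell$. A {\em biclique} is a pair $(A,B)$ of disjoint sets with $A$ complete to $B$; they need not be stable. We call
$Z\subseteq W$ a {\em zone} of $W$ if:
\begin{itemize}
\item[(Z1)] for every large $A\subseteq Z$, at most $f$ vertices in $W\setminus Z$ have more than $\varepsilon|A|$ neighbours in $A$; and
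\item[(Z2)] $Z$ has a partition into two large sets $X_1,X_2$ (its {\em sides}) such that, for all large $A\subseteq X_1$ and $B\subseteq X_2$, at most
$\varepsilon^2|A||B|$ pairs in $A\times B$ are nonadjacent.
\end{itemize}

\begin{thm}\label{getzone}
If $(A_0,B_0)$ is a biclique in $W$ with $|A_0|,|B_0|\ge s^c$, then some zone of $W$ contains all but at most $f$ vertices of $A_0\cup B_0$.
\end{thm}
\Proof
A {\em template} is a sequence $(L_1\LL L_m)$ of disjoint stable subsets of $W$, where $2\le m\le w+1$, such that
\begin{itemize}
\item $L_1\subseteq A_0$ and $L_2\subseteq B_0$;
\item $(1-4\varepsilon m)s\le |L_i|\le s$ for each $i$; and
\item for all distinct $i,j$, at most $2\gamma s^2$ pairs in $L_i\times L_j$ are nonadjacent.
\end{itemize}
There is a template with $m=2$, by \ref{stable}; choose one with $m$ maximum. Each $L_i$ has size at least $9s/10$ and so is large, and the proportion of
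nonadjacent pairs in $L_i\times L_j$ is at most $3\gamma$. Since $3\gamma(w+1)^2<1$, some clique meets all of $L_1\LL L_m$, and therefore $m\le w$.

For $x\in W$, let $S(x)$ be the set of $i\in\{1\LL m\}$ such that $x$ has more than $\varepsilon|L_i|$ non-neighbours in $L_i$. Let $E_0$ be the set of $x\in W$ with $S(x)=\emptyset$.

\claim{1}{$|E_0|<s^c$.}

\noindent Suppose not; then there is a stable set $X\subseteq E_0$ of size $s$. It is disjoint from each $L_i$, since $i\in S(x)$ for all $x\in L_i$. Let $L_i'$ be the set of
vertices in $L_i$ with at most $s/4$ non-neighbours in $X$; thus $|L_i'|\ge (1-4\varepsilon)|L_i|$. If $a\in L_i'$ and $x\in X$ are nonadjacent, there are at least $3s/4$
choices of a neighbour $x'\in X$ of $a$, and then at least $(1-2\varepsilon)|L_i|$ choices of a common neighbour $a'\in L_i$ of $x,x'$. This gives at least $s|L_i|/2$ links
$(a,x',a',x)$. By \ref{count}, applied to $L_i,X,L_i,X$, at most $2\gamma s^2$ pairs in $L_i'\times X$ are nonadjacent. Hence $(L_1'\LL L_m',X)$ is a template, contrary
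to the choice of $m$. This proves (1).

\bigskip

Say $x$ is {\em mixed} on $L_i$ if it has more than $\varepsilon^2|L_i|$ neighbours and more than $\varepsilon^2|L_i|$ non-neighbours in $L_i$. Let $E_1$ be the set of $x\in W$
such that, for some distinct $i,j$, $x$ is mixed on $L_i$ and $j\in S(x)$.

\claim{2}{$|E_1|\le w^2\ell$.}

\noindent If $x$ is mixed on $L_i$ and $j\in S(x)\setminus\{i\}$, then the proportion of triples $(a,b,a')\in L_i\times L_j\times L_i$ such that $(x,a,b,a')$ is a link is at least
$\varepsilon^5-6\gamma\ge\gamma$. By \ref{count}, there are fewer than $\ell$ such vertices $x$ for each choice of $i,j$. This proves (2).

\bigskip

Every $x\in W\setminus(E_0\cup E_1)$ has at most $\varepsilon^2|L_i|$ non-neighbours in $L_i$ for each $i\notin S(x)$; and if $|S(x)|\ge 2$, it has at most $\varepsilon^2|L_i|$
neighbours in $L_i$ for each $i\in S(x)$. For distinct $i,j,k$, let $X_{ijk}$ be the set of $x\in W\setminus(E_0\cup E_1)$ with $i,j\in S(x)$ and $k\notin S(x)$. Let $E_2$ be the union of
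those sets $X_{ijk}$ that are not large, and let $E=E_0\cup E_1\cup E_2$. Then
$$|E|\le s^c+w^2\ell+w^3\ell\le f-\ell.$$

\claim{3}{For all $x,y\in W\setminus E$, either $S(x),S(y)$ are disjoint, or one includes the other.}

\noindent Suppose that $i\in S(x)\cap S(y)$, $j\in S(x)\setminus S(y)$ and $k\in S(y)\setminus S(x)$. Then $X_{ijk}$ and $X_{ikj}$ are large. Choose
$x'\in X_{ijk}$, $y'\in X_{ikj}$, $a_i\in L_i$, $a_j\in L_j$ and $a_k\in L_k$, uniformly and independently. With probability at least $1-6\varepsilon^2-9\gamma>2\gamma$, the set
$\{a_i,a_j,a_k\}$ is a clique in which $a_k$ is the only neighbour of $x'$ and $a_j$ is the only neighbour of $y'$. In that case one of $(x',a_k,a_j,y')$ and $(x',y',a_j,a_i)$
is a link. But each is a link with probability less than $\gamma$, by \ref{count}. This proves (3).

\bigskip

Let $Z$ be the set of $x\in W\setminus E$ with $S(x)\ne\{1\LL m\}$. Since $A_0$ is complete to $L_2$ and $B_0$ is complete to $L_1$, we have $A_0\cup B_0\subseteq Z\cup E$.
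It remains to show that $Z$ is a zone.

\claim{4}{$Z$ satisfies {\rm (Z1)}.}

\noindent Let $A\subseteq Z$ be large, and let $B$ be the set of vertices in $W\setminus(Z\cup E)$ with more than $\varepsilon|A|$ neighbours in $A$. It suffices to show that $B$ is not large;
suppose it is. For each adjacent pair $(y,x)\in B\times A$, choose $i\notin S(x)$ and $j\in S(x)$. Since $S(y)=\{1\LL m\}$, the proportion of pairs $(a,b)\in L_i\times L_j$ such that $(y,x,a,b)$ is a link is at least
$(1-2\varepsilon^2)(\varepsilon-\varepsilon^2)-3\gamma\ge\varepsilon/2$. By \ref{count}, each $(i,j)$ is chosen at most $2\gamma|A||B|/\varepsilon$ times. So the number of edges between $A,B$ is at most
$2w^2\gamma|A||B|/\varepsilon<\varepsilon|A||B|$, a contradiction. This proves (4).

\claim{5}{$Z$ satisfies {\rm (Z2)}.}

\noindent For each $i$, at most $3w\gamma s/\varepsilon^2\le s/2$ vertices in $L_i$ have more than $\varepsilon^2|L_j|$ non-neighbours in $L_j$ for some $j\ne i$. Every other $x\in L_i$ is mixed on none of
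$L_1\LL L_m$ and has $S(x)=\{i\}$, and so belongs to $Z$. There are at least $2s/5\ge\ell$ such vertices. Let $I$ be maximal among the sets $S(x)\;(x\in Z)$. Let $X_1$ be the set of $x\in Z$ with
$S(x)\subseteq I$, and let $X_2=Z\setminus X_1$. Since $\emptyset\ne I\ne\{1\LL m\}$, both sets are large; and by (3), $S(y)\cap I=\emptyset$ for all $y\in X_2$.

Let $A\subseteq X_1$ and $B\subseteq X_2$ be large. For each nonadjacent pair $(x,y)\in A\times B$, choose $i\in S(x)$ and $j\in S(y)$; then $j\notin S(x)$ and $i\notin S(y)$. The proportion of pairs
$(b,a)\in L_j\times L_i$ such that $(x,b,a,y)$ is a link is at least $(\varepsilon-\varepsilon^2)^2-3\gamma\ge\varepsilon^2/2$. As in (4), it follows that at most
$2w^2\gamma|A||B|/\varepsilon^2\le\varepsilon^2|A||B|$ pairs in $A\times B$ are nonadjacent. This proves (5).

\bigskip

By (4) and (5), $Z$ is a zone. This proves \ref{getzone}.~\bbox

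Next we show that zones are almost disjoint or almost nested.

\begin{thm}\label{nested}
If $Z,Z'$ are zones of $W$, then one of $Z\cap Z'$, $Z\setminus Z'$, $Z'\setminus Z$ has size less than $F$.
\end{thm}
\Proof
Suppose not. By (Z1), if $A$ is a large subset of a zone, and $B\subseteq W$ is disjoint from that zone with $|B|\ge f/\varepsilon$, then at most $2\varepsilon|A||B|$ edges join $A,B$.

Name the sides $X_1,X_2$ of $Z$ and $X_1',X_2'$ of $Z'$ so that $C=X_1\cap X_1'$ has size at least $F/4$. Choose $D\subseteq Z\setminus Z'$ of size at least $F/2$, within one side of $Z$.
Since $C\subseteq Z'$, at most $2\varepsilon|C||D|$ edges join $C,D$, and so $D\subseteq X_1$ by (Z2). Similarly, there exists $D'\subseteq X_1'\setminus Z$ of size at least $F/2$.

Choose $u\in D$, $x\in X_2$, $z\in C$, $x'\in X_2'$ and $u'\in D'$, uniformly and independently. With probability at least $1-4\varepsilon^2-8\varepsilon>2\gamma$, all of $ux,xz,zx',x'u'$ are edges and none of
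$uz,ux',uu',xu'$ is an edge. In that case one of $(u,x,x',u')$ and $(u,x,z,x')$ is a link, contrary to \ref{count}. This proves \ref{nested}.~\bbox

\begin{thm}\label{family}
There is a set $\mathcal{Z}$ of zones of $W$ such that
\begin{itemize}
\item every two members of $\mathcal{Z}$ have fewer than $F$ vertices in common; and
\item for every biclique $(A,B)$ in $W$ with $|A|,|B|\ge s^c$, some member of $\mathcal{Z}$ contains all but at most $2F$ vertices of $A\cup B$.
\end{itemize}
\end{thm}
\Proof
Choose zones $Z_1,Z_2,\ldots$ for as long as possible, where $Z_j$ has maximum size subject to $|Z_j\setminus Z_i|\ge F$ for all $i<j$. If $i<j$ then $|Z_i|\ge|Z_j|$, so $|Z_i\setminus Z_j|\ge F$, and hence
$|Z_i\cap Z_j|<F$ by \ref{nested}. When the process stops, every zone has fewer than $F$ vertices outside some $Z_i$, and the second statement follows from \ref{getzone}.
This proves \ref{family}.~\bbox

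The next result is the reason that our final bound is polynomial.

\begin{thm}\label{split}
For every zone $Z$ of $W$ there are disjoint $Z^1,Z^2\subseteq Z$, and integers $k_1,k_2\ge 1$ with $k_1+k_2\le\omega(W)$, such that $\omega(Z^i)\le k_i$ for $i=1,2$, and
$|Z\setminus(Z^1\cup Z^2)|\le 2(w+1)\ell$.
\end{thm}
\Proof
Let $X_1,X_2$ be the sides of $Z$. For $i=1,2$, choose $k_i$ maximum such that $X_i$ includes $\ell$ disjoint cliques of size $k_i$, and let $A_i$ be their union. Then $1\le k_i\le w$, and $A_i$ is large.
Since $\varepsilon^2<1/w^2$, (Z2) implies that one of the chosen cliques in $A_1$ is complete to one of those in $A_2$; and so $k_1+k_2\le\omega(W)$. Obtain $Z^i$ from $X_i$ by deleting a maximal family of
disjoint cliques of size $k_i+1$. This family has fewer than $\ell$ members. This proves \ref{split}.~\bbox

\section{Growing a tree}

Fix an integer $d\ge 1$. For $h\ge 0$, let $T_h$ be the rooted tree of height $h$ in which every vertex at distance less than $h$ from the root has $d$ children.
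In this section, $h\ge 1$ and $w\ge 2$ are integers, and $G$ is a $T_h$-free, $P_4^t$-free graph with $\omega(G)\le w$. Let $\tau\ge 0$ be an integer such that every $T_{h-1}$-free induced subgraph of $G$
has chromatic number at most $\tau$. Put
$$N=|V(T_h)|,\qquad \delta=\frac{1}{4N},\qquad \varepsilon=\frac{\delta}{100w},$$
and let $\ell,s,f,F$ be as in section 3. For $j\ge 0$ let $b_j=(12/\delta^2)^jF$, and define
$$b=b_h,\qquad p=b/\varepsilon^3,\qquad q=(4F+1)\tau.$$

We would like to assign each vertex to one zone, so that most vertices of each large biclique are assigned to the same zone. The next result achieves this within each of $h$ layers;
and outside the first layer, every zone has small chromatic number.

\begin{thm}\label{layers}
Let $W\subseteq V(G)$, and let $\mathcal{Z}$ be as in \ref{family}. Then there is a partition $(W_0\LL W_{h-1})$ of $W$ into possibly empty sets, and an assignment of some of the vertices $v\in W$ to zones
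$\zeta(v)\in\mathcal{Z}$ with $v\in\zeta(v)$, such that
\begin{itemize}
\item $\chi(Z\setminus W_0)\le q$ for each $Z\in\mathcal{Z}$; and
\item for each $j$, and each biclique $(A,B)$ in $W_j$ with $|A|,|B|\ge p^c+2F$, there exists $Z\in\mathcal{Z}$ such that each of $A,B$ has at most $2F+b$ vertices that are not assigned to $Z$.
\end{itemize}
\end{thm}
\Proof
In this proof, ``zone'' means a member of $\mathcal{Z}$. We will define sets $W=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_h$ in turn. Given $Y_j$, where $j<h$, a {\em $j$-fan} is a triple
$\Phi=(j,Z,P)$, where $Z$ is a zone and $P\subseteq Z\cap Y_j$ is stable with $|P|=p$. To each $j$-fan we will attach a set $E(\Phi)\subseteq W$ of size at most $b_j$.
We say $\Phi$ is {\em useful} for $v$ if $v\in Z\setminus E(\Phi)$ and $v$ is complete to $P$; and then we say $Z$ is {\em $j$-useful} for $v$. Let $Y_{j+1}$ be the set of $v\in Y_j$ for which
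at least two zones are $j$-useful. Let $D(\Phi)$ be the union of $Z$, $E(\Phi)$, and the set of vertices in $W$ with more than $\varepsilon p$ neighbours in $P$. By (Z1),
$$|D(\Phi)\setminus Z|\le |E(\Phi)|+f.$$

We must define the sets $E(\Phi)$. For a $0$-fan let $E(\Phi)=\emptyset$. Now let $\Phi=(j,Z,P)$ with $j\ge 1$. Call a zone {\em popular} if it contains at least $\varepsilon p$ vertices of $P$. There are fewer than
$2/\varepsilon$ popular zones, since $2/\varepsilon$ of them would together contain at least $2p-2F/\varepsilon^2>p$ vertices of $P$. Let $P^*$ be the set of vertices in $P$ that belong to at most one popular zone; then
$|P\setminus P^*|\le 2F/\varepsilon^2\le\varepsilon p$. Since $P\subseteq Y_j$, for each $y\in P^*$ we may choose a $(j-1)$-fan $\Psi_y$ that is useful for $y$, such that its zone $Z(y)$ is not popular.
Let $E(\Phi)$ be the set of $u\in W$ such that $u\in D(\Psi_y)$ for more than $\delta p$ vertices $y\in P^*$.

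\claim{1}{$|E(\Phi)|\le b_j$.}

\noindent Each $u\in E(\Phi)$ either belongs to $D(\Psi_y)\setminus Z(y)$ for more than $\delta p/2$ vertices $y$, or belongs to $Z(y)$ for more than $\delta p/2$ vertices $y$. By induction on $j$, at most
$2(b_{j-1}+f)/\delta\le 4b_{j-1}/\delta^2$ vertices $u$ are of the first kind. Since $y\in Z(y)$ and $Z(y)$ is not popular, each zone equals $Z(y)$ for fewer than $\varepsilon p$ vertices $y$. So if $u$ is of the second kind,
there are at least $(\delta p/2)(\delta p/2-\varepsilon p)\ge\delta^2p^2/8$ ordered pairs $(y,y')$ such that $Z(y)\ne Z(y')$ and $u\in Z(y)\cap Z(y')$. Each pair arises for fewer than $F$ vertices $u$, and so at most
$8F/\delta^2$ vertices are of the second kind. Altogether $|E(\Phi)|\le 12b_{j-1}/\delta^2=b_j$. This proves (1).

\bigskip

This completes the definition of $Y_0\LL Y_h$. A {\em sapling} is a set $U\subseteq W$ that induces a tree, together with a subset of $U$ whose members are called {\em active}, and a fan $\Phi_v=(j_v,Z_v,P_v)$ for each active $v$, such that
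\begin{itemize}
\item $\Phi_v$ is useful for $v$, and the zones $Z_v$ are all different;
\item $U\cap E(\Phi_v)=\emptyset$ for each active $v$; and
\item for each active $v$, every vertex in $U\setminus\{v\}$ has at most $\varepsilon p$ neighbours in $P_v$.
\end{itemize}

\claim{2}{Let $v$ be an active vertex of a sapling $U$ with $|U|\le N$. Then there exists $y\in P_v\setminus U$, whose only neighbour in $U$ is $v$, such that $U\cup\{y\}$ is a sapling with the same active vertices and fans.
If $j_v\ge 1$, we may in addition make $y$ active, with a $(j_v-1)$-fan.}

\noindent We discard from $P_v$ the following vertices:
\begin{itemize}
\item those in $U$, or with a neighbour in $U\setminus\{v\}$ (at most $N+N\varepsilon p$ vertices);
\item those in $E(\Phi_u)$ for some active $u$ (at most $Nb$);
\item those with more than $\varepsilon p$ neighbours in $P_u$ for some active $u\ne v$ (at most $N(F+f)$, by (Z1) and since $|Z_u\cap Z_v|<F$); and
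\item if $j_v\ge 1$, those not in $P_v^*$, and those $y\in P_v^*$ with $U\cap D(\Psi_y)\ne\emptyset$, where $P_v^*$ and $\Psi_y$ are as in the definition of $E(\Phi_v)$
(at most $\varepsilon p+N\delta p$, since $U\cap E(\Phi_v)=\emptyset$).
\end{itemize}
The total is at most $4Nb+(N+1)\varepsilon p+p/4<p$, so some vertex $y$ remains. It has no neighbour in $P_v$, since $P_v$ is stable, and so $U\cup\{y\}$ is a sapling. If $j_v\ge 1$, give $y$ the fan $\Psi_y$,
which is useful for $y$. Since $U\cap D(\Psi_y)=\emptyset$, the second and third conditions for a sapling still hold. Also $Z(y)$ is disjoint from $U$, while $u\in Z_u$ for each active $u\in U$; and so the first condition holds too. This proves (2).

\claim{3}{$Y_h=\emptyset$.}

\noindent If $v\in Y_h$, then some $(h-1)$-fan is useful for $v$, and this makes $\{v\}$ a sapling with $v$ active. Regard $v$ as the root, and use (2) repeatedly to give $d$ children to every vertex at distance $i<h$ from $v$;
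each such vertex is active, with an $(h-1-i)$-fan. We obtain an induced copy of $T_h$, a contradiction. This proves (3).

\claim{4}{$\chi(Z\cap Y_1)\le q$ for each zone $Z$.}

\noindent For each $v\in Z\cap Y_1$, choose a $0$-fan $\Phi_v$, useful for $v$, whose zone is not $Z$. Then $|D(\Phi_v)\cap Z|\le F+f\le 2F$. A digraph with maximum outdegree at most $2F$ has a $(4F+1)$-colourable underlying graph.
Hence $Z\cap Y_1$ can be partitioned into $4F+1$ sets, such that $u\notin D(\Phi_v)$ whenever $u,v$ are distinct and in the same set. Suppose that one of these sets includes the vertex set $U$ of an induced copy of $T_{h-1}$.
Make the vertices $v$ at distance $h-1$ from its root active, with the fans $\Phi_v$. Then $U$ is a sapling, and by (2) we can add $d$ children to each active vertex, obtaining an induced copy of $T_h$, a contradiction.
So each of the sets has chromatic number at most $\tau$. This proves (4).

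\bigskip

Let $W_j=Y_j\setminus Y_{j+1}$ for $0\le j<h$. By (3) these sets partition $W$, and (4) gives the first statement of the theorem. For each $v\in W_j$, at most one zone is $j$-useful for $v$; if there is one, assign $v$ to it.

Let $(A,B)$ be a biclique in $W_j$ with $|A|,|B|\ge p^c+2F$. By \ref{family}, some zone $Z$ contains all but at most $2F$ vertices of $A\cup B$. By \ref{stable} there is a stable set $P\subseteq B\cap Z$ of size $p$. The $j$-fan
$\Phi=(j,Z,P)$ is useful for every vertex in $(A\cap Z)\setminus E(\Phi)$, and so all but at most $2F+b$ vertices of $A$ are assigned to $Z$. The same holds with $A,B$ exchanged. This proves \ref{layers}.~\bbox

\section{The proof of \ref{mainthm}}

We keep the hypotheses and notation of section 4, and define
$$Q=h(q+1),\qquad R=p^c+2F+b+2(w+1)\ell.$$
The colourings in the next statement need not be proper.

\begin{thm}\label{break}
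Let $1\le k\le w$, and let $W\subseteq V(G)$ with $\omega(W)\le k$. Then $W$ can be coloured with $(2k-1)Q$ colours so that there is no monochromatic biclique $(A,B)$ with $|A|,|B|\ge kR$.
\end{thm}
\Proof
We use induction on $k$. If $k=1$ then $W$ is stable, so we may assume that $k\ge 2$. Let $\mathcal{Z}$, $W_0\LL W_{h-1}$ and $\zeta$ be as in \ref{layers}.

For each $Z\in\mathcal{Z}$, let $Z^1,Z^2,k_1,k_2$ be as in \ref{split}; thus $k_1,k_2\le k-1$. Apply the inductive hypothesis to $Z^i$ and $k_i$ for $i=1,2$, with disjoint sets of colours. Since
$(2k_1-1)+(2k_2-1)\le 2k-2$, this gives a colouring $\kappa_Z$ of $Z^1\cup Z^2$, with colours in $\{1\LL(2k-2)Q\}$, that has no monochromatic biclique with both parts of size at least $(k-1)R$.
Also, let $\lambda_Z$ be a proper colouring of $Z\setminus W_0$ with colours in $\{1\LL q\}$. Now give each $v\in W_j$ the colour
\begin{itemize}
\item $\kappa_Z(v)$, if $j=0$, and $v$ is assigned to $Z$, and $v\in Z^1\cup Z^2$;
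\item $(j,\lambda_Z(v))$, if $j\ge 1$ and $v$ is assigned to $Z$; and
\item $(j,0)$ otherwise.
\end{itemize}
This uses at most $(2k-2)Q+h(q+1)=(2k-1)Q$ colours.

Suppose that $(A,B)$ is a monochromatic biclique with $|A|,|B|\ge kR$. Then $A\cup B\subseteq W_j$ for some $j$; let $Z$ be as in the second statement of \ref{layers}. Delete from $A$ and $B$ the vertices not assigned to $Z$, and if $j=0$
delete also those not in $Z^1\cup Z^2$. At least $(k-1)R$ vertices of each of $A,B$ remain. They form a biclique that is monochromatic under $\kappa_Z$ if $j=0$, and under $\lambda_Z$ if $j\ge 1$; and both are impossible.
This proves \ref{break}.~\bbox

Every forest is an induced subgraph of $T_h$ for some choice of $d$ and $h$. So \ref{mainthm} follows from:

\begin{thm}\label{mainthm2}
For all $d,t\ge 1$ and $h\ge 0$ there is a polynomial $g_h$, with nonnegative integer coefficients, such that for every integer $w\ge 2$, every $T_h$-free, $P_4^t$-free graph $G$ with $\omega(G)\le w$ satisfies $\chi(G)\le g_h(w)$.
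\end{thm}
\Proof
We use induction on $h$. Since $T_0$ has one vertex, we may take $g_0=0$. For $h\ge 1$, the hypotheses of section 4 hold with $\tau=g_{h-1}(w)$. By \ref{break} with $k=w$, the vertex set of $G$ can be partitioned into at most $2wQ$ sets,
each inducing a graph with no $K_{wR,wR}$ subgraph. Let $\varphi$ be the polynomial given by \ref{biclique} for $T_h$. Then
$$\chi(G)\le 2wQ\,(\varphi(wR)+1).$$
For fixed $d,t,h$, the number $1/\varepsilon$ is linear in $w$, and so each of $\ell,s,f,F,b,p,q,Q,R$ is at most a polynomial in $w$. This proves \ref{mainthm2}.~\bbox

\section{Longer paths}

Define $P_k^t$ from the $k$-vertex path in the same way as $P_4^t$. Does \ref{mainthm} remain true with $P_k^t$ in place of $P_4^t$? Since $P_k^t$ contains a path-induced copy of every $t$-vertex rooted tree of height less than $k$,
a positive answer for all $k$ would settle the question of~\cite{note} in full. Already for $k=5$ it would contain Nguyen's theorem~\cite{P5}.

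The proof of \ref{count} works for every $k$. In sections 4 and 5 we used the exclusion of $P_4^t$ only through \ref{stable}, (Z1), \ref{family} and \ref{split}. The obstacle is therefore in section 3. For instance, replacing each vertex of a five-cycle
by a very large stable set gives a $P_5$-free graph with no zone at all; and so for $k\ge 5$, something must take the place of (Z2).

\end{document}
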